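\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\title{On the Capacity of Private Information Retrieval from Secure Coded Storage with Finitely Many Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $T$-colluding private information retrieval (PIR) of one out of $M$ files from $X$-secure $K$-coded storage, where the files may be encoded jointly and only $n=N-S$ of the $N$ servers respond. The benchmark for this problem is the rate $1-\frac{K+X+T-1}{n}$, which does not depend on $M$ and is positive only for $n\geq K+X+T$. Let $\rho$ be the largest root of $(\rho-\frac KM)(\rho+T-1)=(n-K-X)\rho$. We prove that for $X\geq T-1$ and every number of files, the linear capacity is $\frac1n\max\{\rho,\frac{n-X}{M}\}$ up to an additive error $O(\sqrt{(\log n)/n})$ that is uniform in all other parameters. For $M\geq T-1$, the same formula holds to within $\frac1n$ for every $X\geq0$. We also determine the exact capacity over all schemes, linear or not, when $X+T\leq n<K+X+T$: it equals $\frac{KT}{nM(K+X+T-n)}$ for all $M\geq\frac{KT}{K+X+T-n}$. For $M\geq2KT$, one adaptive scheme approaches all of these capacities, and the benchmark rate for all larger $n$, without knowing the number of stragglers. The schemes share the query along a random rational curve in a Grassmannian. The linear converse applies to arbitrary linear storage codes and arbitrary query distributions.
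\end{abstract}

\section{Introduction}
More and more data is kept on servers that neither its owners nor its readers control. Both the content of the data and the pattern of access to it then need protection. Private information retrieval (PIR), proposed by Chor \emph{et al.} \cite{chor}, addresses the second need: a user obtains one of $M$ files from $N$ servers and hides which one. For large files, the figure of merit is the retrieval rate, i.e., the file size divided by the download. Its supremum is called the capacity.

Sun and Jafar found the capacity for replicated storage, first without collusion \cite{sj17} and then against $T$ colluding servers \cite{sjT}. Banawan and Ulukus \cite{bu} found it for $(N,K)$ MDS-coded storage without collusion. The combination of coding and collusion has proved much harder. Freij-Hollanti \emph{et al.} \cite{fghk} achieved the rate $1-\frac{K+T-1}{N}$ and proposed a formula for finite $M$. Sun and Jafar \cite{sjMDS} refuted that formula, solved some two-file cases, and showed that the capacity tends to zero with growing $M$ when $N<K+T$. Further two-file results appear in \cite{stxz}. For general $M$, the optimal rate is known within the class of linear schemes of full support-rank when $N\geq KT$ \cite{holzbaur,sz}. This class does not contain the counterexample of \cite{sjMDS}.

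Storage that is secure against $X$ servers was treated by Jia \emph{et al.} \cite{jsj}. With no storage constraint, they found the capacity as $M\to\infty$, and for every $M$ when $N\leq X+T$. For $X$-secure $K$-coded storage with $S$ stragglers, Jia and Jafar \cite{jj} achieved
\begin{equation}\label{eq:JJ}
1-\frac{K+X+T-1}{n},\qquad n\triangleq N-S\geq K+X+T,
\end{equation}
and conjectured that this rate is optimal as $M\to\infty$. Zhu and Tang \cite{zt} achieved \eqref{eq:JJ} for all such $S$ with one adaptive scheme. They singled out the optimal rate of coded PIR with collusion, with or without security, as a central open problem.

We adopt the formulation of \cite{zt}. It constrains the encoding of the dataset as a whole, so different files may be encoded together. Sun and Tian \cite{st} discovered that joint encoding can raise the rate when $T=1$ and $X=0$. Xu \emph{et al.} \cite{xu} recently gave bounds and constructions for systematic codes in that case. We address the following question.

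\noindent\textbf{\emph{What is the optimal retrieval rate from secure coded storage for a given number of files and a given number of stragglers?}}

Put $\lambda_S=n-(K+X+T-1)$, which may be negative, and define
\begin{equation}\label{eq:rho}
\rho=\frac12\Bigg(\lambda_S+\frac KM+\sqrt{\Big(\lambda_S+\frac KM\Big)^2+\frac{4K(T-1)}{M}}\Bigg),\qquad
R^\star=\frac1n\max\Big\{\rho,\frac{n-X}{M}\Big\}.
\end{equation}
Our contributions are threefold.
\begin{enumerate}
\item We show that the linear capacity is at least $R^\star-\frac1n$. If $X\geq T-1$, it is at most $R^\star+\frac1n(\sqrt{(T-1)\ln n}+3)$ for every $M$. For arbitrary $X$, it is at most $R^\star+\frac{T-1}{nM}$ (Theorem \ref{thm:linear}). In particular, if the same coalitions must learn neither the data nor the index ($X=T$), then \eqref{eq:rho} gives the linear capacity of large systems for every number of files.
\item We determine the exact capacity, with no linearity assumption, for $n<K+X+T$ and all $M\geq\frac{KT}{K+X+T-n}$ (Theorem \ref{thm:exact}). This covers every number of stragglers that the storage can survive but \eqref{eq:JJ} cannot.
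\item We construct an adaptive scheme for all $0\leq S\leq N-X-\max\{K,T\}$, provided that $M\geq2KT$. It approaches \eqref{eq:JJ} in the range of \cite{zt} and the exact capacity outside that range (Theorem \ref{thm:adaptive}). With more stragglers, either retrieval is impossible or downloading the dataset is optimal.
\end{enumerate}
For instance, let $K=X=T=n/3$ be large. Then \eqref{eq:JJ} tends to zero, whereas $R^\star$ tends to $\frac{1+\sqrt{1+4M}}{6M}$. For ten files this is about $0.123$, and no linear scheme does better in the limit. Table \ref{tab} compares our results with earlier ones.

\begin{table}[htbp]
\centering
\caption{Optimal rates for coded PIR with finitely many files}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Work & Encoding & Files & Parameters & Schemes covered & Gap\\\hline
\cite{bu} & separate & all & $X=0$, $T=1$ & all & $0$\\\hline
\cite{sjMDS} & separate & $M=2$ & $X=0$, $K=n-1$ & all & $0$\\\hline
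\cite{holzbaur,sz} & separate & all & $X=0$, $n\geq KT$ & linear, full support-rank & $0$\\\hline
\cite{xu} & joint & $M\mid K$ & $X=0$, $T=1$, $n\leq K+\frac KM$ & fixed systematic layout & $0$\\\hline
Theorem \ref{thm:exact} & joint & $M\geq KT$ & $n<K+X+T$ & all & $0$\\\hline
Theorem \ref{thm:linear} & joint & $M\geq T-1$ & all & linear & $1/n$\\\hline
Theorem \ref{thm:linear} & joint & all & $X\geq T-1$ & linear & $O(\sqrt{(\log n)/n})$\\\hline
\end{tabular}
\end{table}

The works closest to ours are \cite{sjMDS}, \cite{st}, and \cite{zt}. The idea that a server needs to see only the row space of its query underlies \cite{sjMDS,stxz}. We combine it with joint encoding \cite{st} and with polynomial decoding \cite{fghk,jj}. The interpolation problem that arises is classical in systems theory and enumerative geometry \cite{antoulas,bp}, and we prove the case that we need. The first layer of our adaptive scheme is the staircase structure of \cite{bitar,zt}. The cut-set argument in Section \ref{sec:cut} adapts those of \cite{sjMDS,jsj}, and our contribution there is its achievability. The linear converse uses a filtration of Harder--Narasimhan type \cite{hn}. Its main steps are an integral inequality that treats all files at once (Lemma \ref{lem:key}) and a binomial recursion that controls arbitrarily correlated queries (Lemma \ref{lem:bin}).

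Section \ref{sec:model} states the problem. Section \ref{sec:frame} presents a coding framework and implements it. Section \ref{sec:adapt} gives the adaptive scheme, Section \ref{sec:conv} proves the converse bounds, and Section \ref{sec:end} concludes.

\subsubsection*{Notation} We write $[a:b)=\{a,\ldots,b-1\}$, $[a:b]=\{a,\ldots,b\}$, and $z^+=\max\{z,0\}$. A set used as a subscript denotes the corresponding tuple. For subspaces, $\dim(A|Z)=\dim(A+Z)-\dim Z$. Entropies are in $q$-ary units.

\section{Problem Formulation}\label{sec:model}
The dataset $W=(W_0,\ldots,W_{M-1})$ consists of independent files, each uniform on $\F_q^L$. Server $j\in[0:N)$ holds a share $Y_j$, and the shares satisfy three constraints.
\begin{itemize}
\item \textbf{Secrecy:} any $X$ shares are jointly independent of $W$.
\item \textbf{Reliability:} any $K+X$ shares determine $W$.
\item \textbf{Storage Overhead:} $H(Y_j)=v\triangleq ML/K$ for every $j$.
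\end{itemize}
To retrieve $W_\theta$, the user draws queries $Q_0,\ldots,Q_{N-1}$ independently of the files and shares. Server $j$ returns a sequence of responses that is a fixed function of $(Q_j,Y_j)$. With $S$ stragglers, where $0\leq S\leq N-K-X$, the user reads a prescribed prefix $A_j$ of this sequence from each of the other $n=N-S$ servers. Two requirements are imposed, where $1\leq T\leq N$.
\begin{itemize}
\item \textbf{Correctness:} $H(W_\theta|A_{\mathcal N},Q_{[0:N)})=0$ for every set $\mathcal N$ of $n$ servers.
\item \textbf{Privacy:} the distribution of $Q_{\mathcal T}$ does not depend on $\theta$ if $|\mathcal T|\leq T$.
\end{itemize}
The rate is $L/D_S$ with $D_S=\max_{\mathcal N}\sum_{j\in\mathcal N}H(A_j|Q_j)$. Our schemes achieve their rates even if $D_S$ counts all transmitted symbols, so the results also hold for the download measure of \cite{zt}.

\begin{Definition}[Capacity]
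The capacity $C_S$ is the supremum of the rate over all $q$, $L$, storage codes, and schemes that tolerate $S$ stragglers. A scheme is linear if the shares are linear functions of $W$ and an independent uniform key, and every query prescribes linear functions of the share. The linear capacity $C_S^{\lin}$ is the supremum over linear schemes. A scheme is adaptive on a range of $S$ if the same storage and queries work for all $S$ in that range.
\end{Definition}

Throughout the paper we abbreviate
\begin{equation}\label{eq:theta}
t=T-1,\qquad k=\frac KM,\qquad \mu=n-K-X,\qquad \Theta(r)=r-k+t-\frac{kt}{r}-\mu .
\end{equation}
The function $\Theta$ has derivative at least $1$ on $r>0$, and its unique positive zero is the number $\rho$ in \eqref{eq:rho}.

We use two known linear schemes. The first achieves \eqref{eq:JJ} whenever $n\geq K+X+T$ \cite{jj}. The second is communication-efficient secret sharing \cite{huang,bitar}: for each $n\in[K+X:N]$, there is a linear storage code that satisfies the three constraints and from which $W$ can be recovered by reading $ML/(n-X)$ symbols from each of any $n$ servers. Thus
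\begin{equation}\label{eq:all}
C_S^{\lin}\geq\frac{n-X}{nM}.
\end{equation}

\section{Approximate PIR Coding Framework and Its Implementation}\label{sec:frame}
Our queries are easiest to describe in a form that is only approximately private and approximately correct. We first show that this form is sufficient, and then implement it.

\subsection{Approximate PIR Coding Framework}
\subsubsection*{Secure Distributed Storage} Let $\alpha_j=j$ for $j\in[0:N)$. Fix integer row vectors $\mathbf e_i$ of length $v$ and integers $\beta_i$, and reduce them modulo a large prime $q$. Let $\mathbf f(x)\in\F_q[x]^v$ be a uniformly random column vector of degree less than $K+X$, and set
\begin{equation}\label{eq:storage}
Y_j=\mathbf f(\alpha_j),\qquad w_i=\mathbf e_i\mathbf f(\beta_i),\quad i\in[0:Kv).
\end{equation}
The file $W_\theta$ consists of the symbols $w_i$ with $i\in[\theta L:(\theta+1)L)$. We require the following condition.
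\begin{enumerate}
\item[F0.] For every set $\mathcal X$ of $X$ servers, the map $\mathbf f\mapsto(W,Y_{\mathcal X})$ is bijective.
\end{enumerate}
By F0, $W$ is uniform and independent of any $X$ shares. The other two storage constraints are clear.

\subsubsection*{Query and Answer Phases} A query is a matrix $\mathbf Q_j\in\F_q^{d\times v}$, and server $j$ returns the entries of $\mathbf Q_jY_j$ in order. For each value of $n$ under consideration, fix a prefix length $d_n\leq d$.

\begin{Definition}[Retrievable Set]
A set of file symbols is retrievable if there are distributions of $(\mathbf Q_0,\ldots,\mathbf Q_{N-1})$ with the following properties as $q\to\infty$.
\begin{enumerate}
\item[F1.] With probability tending to one, for every $n$ under consideration, these symbols are linear functions of the first $d_n$ responses of any $n$ servers.
\item[F2.] The total variation distance between the distribution of any $T$ queries and the uniform distribution tends to zero.
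\end{enumerate}
\end{Definition}

We will correct the small defect in F2 with the next lemma. Statements of this kind are known for binary alphabets \cite{agm,oz}, and we use linear programming duality as in \cite{oz}. Here the bound must be independent of the alphabet. The proof is in Appendix \ref{app:unif}.

\begin{Lemma}\label{lem:unif}
For all $N,T$ and $\epsilon>0$, there is $\delta>0$ with the following property. Let $\Omega$ be a finite set, let $\pi$ be a distribution on $\Omega^N$ whose marginals on $T$ coordinates are within total variation distance $\delta$ of uniform, and let $\pi(\Gamma)\geq1-\delta$. Then some distribution $\pi'$ with rational probabilities is exactly uniform on every $T$ coordinates and satisfies $\pi'(\Gamma)\geq1-\epsilon$.
\end{Lemma}

\begin{Lemma}\label{lem:frame}
Assume F0. Suppose that for each file there is a list of retrievable sets such that each symbol of the file lies in at least a fraction $p$ of them. Then, for every $\epsilon>0$, one linear scheme with perfect privacy and zero error has rate at least $(1-\epsilon)\frac{pL}{nd_n}$ for all $n$ under consideration.
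\end{Lemma}
\begin{proof}
We may take $p$ and $\epsilon$ rational. Choose $q$ large, apply Lemma \ref{lem:unif} to each retrievable set with $\Gamma$ the event in F1, and average over the list for $W_\theta$. The resulting rational distribution $\pi_\theta$ is uniform on any $T$ queries. Under it, each symbol of $W_\theta$ is decodable in the sense of F1 with probability at least $(1-\epsilon)p$.

Choose $b$ such that $b'=(1-\epsilon)pb$ and all values of all $b\pi_\theta$ are integers. Store $b'$ independent instances of \eqref{eq:storage} over an extension of $\F_q$ with at least $b$ elements. Each server applies the same $(b,b')$ Reed--Solomon code across its $b'$ shares. By linearity, it obtains shares of $b$ coded instances.

The user lists $b$ query tuples, with multiplicities given by $b\pi_\theta$, in a uniformly random order. The $\ell$-th tuple is applied to the $\ell$-th coded instance. Each server sends the first responses of all $b$ instances, then the second responses, and so on.

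Any $T$ servers see a uniformly random ordering of a multiset that does not depend on $\theta$, which gives privacy. Each symbol position of $W_\theta$ is decoded in at least $b'$ coded instances, and hence in all original instances. The rate is $b'L/(nbd_n)$.
\end{proof}

\subsection{Implementation of the Approximate PIR Coding Framework}
\begin{Example}
Let $N=n=4$, $K=T=2$, $X=1$, and $M=4$. Here \eqref{eq:JJ} is unavailable and \eqref{eq:all} gives $\frac3{16}$. Take $L=1$ and $\mathbf f=(f_0,f_1)^{\mathsf T}$ of degree at most two. The four files are $f_0(\beta_0),f_0(\beta_1),f_1(\beta_2),f_1(\beta_3)$, where $\beta_i=4+i$.

To retrieve $f_0(\beta_0)$, the user draws $z_0,z_1$ uniformly, sets $\mathbf p(x)=(1,0)+(x-\beta_0)(z_0,z_1)$, and sends server $j$ a uniformly random multiple of $\mathbf p(\alpha_j)$. Outside an event of probability $O(1/q)$, the four answers determine the cubic $\mathbf p\mathbf f$, whose value at $\beta_0$ is the desired symbol. Two of the vectors $\mathbf p(\alpha_j)$ would reveal the request. However, server $j$ learns only the ratio of the two entries, which is
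\[
\frac{z_0}{z_1}+\frac{1}{z_1}\cdot\frac1{\alpha_j-\beta_0}.
\]
Any two of these ratios are jointly almost uniform. Lemma \ref{lem:frame} yields rates approaching $\frac14$, which is the capacity by Theorem \ref{thm:exact}.
\end{Example}

We now replace the lines of this example by subspaces. Assume $\mu\geq1$, and choose an integer $\nu\geq1$ with $r\triangleq\mu+\nu-t\geq1$. Set
\[
v=(\mu+\nu)M,\qquad d=d_n=\nu M,\qquad L=K(\mu+\nu).
\]
We use pairs $(\mathbf e_i,\beta_i)$ for $i\in[0:Kv+rd)$, where the last $rd$ pairs serve only as padding. For a set $\mathcal I$ of $rd$ indices, a set $\mathcal T$ of $T$ servers, and matrices $\mathbf Q_{\mathcal T}$, consider the following system in a column vector $\mathbf g(x)$ of degree at most $\nu$:
\begin{equation}\label{eq:interp}
\mathbf e_i\mathbf g(\beta_i)=0\quad(i\in\mathcal I),\qquad \mathbf Q_j\mathbf g(\alpha_j)=\mathbf 0\quad(j\in\mathcal T).
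\end{equation}
We call $\mathbf Q_{\mathcal T}$ \emph{regular} if the following three conditions hold.
\begin{enumerate}
\item[P0.] The equations \eqref{eq:interp} are independent. Their solution space then has dimension $(\nu+1)v-(r+T)d=v-d$. Let the columns of $\mathbf G(x)$ be a basis of it.
\item[P1.] The $(\mu+\nu+1)(v-d)$ equations $\mathbf p\mathbf G=\mathbf 0$ in a row vector $\mathbf p(x)$ of degree at most $\mu$ are independent. Their solution space then has dimension $d$. Let the rows of $\mathbf P(x)$ be a basis of it.
\item[P2.] Both $\mathbf G$ and $\mathbf P$ have full rank at every $\alpha_j$, $j\in[0:N)$, and at every $\beta_i$, $i\in\mathcal I$.
\end{enumerate}
At each point in P2, the row space of $\mathbf P$ is exactly the left kernel of $\mathbf G$.

\begin{Lemma}\label{lem:generic}
The integer pairs $(\mathbf e_i,\beta_i)$ can be chosen so that, for all large primes $q$, F0 holds and a fraction $1-O(1/q)$ of all $\mathbf Q_{\mathcal T}$ is regular, for every $\mathcal I$ and $\mathcal T$.
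\end{Lemma}
The proof is in Appendix \ref{app:generic}. We show that the file symbols indexed by any $\mathcal I$ form a retrievable set.

\subsubsection*{Query Phase} The first group of equations in \eqref{eq:interp} defines a space $\mathcal E$ of dimension $v-d+Td$. The user picks a uniformly random subspace $\mathcal G\subseteq\mathcal E$ of dimension $v-d$. Independently for each $j$, it draws $\mathbf Q_j$ uniformly among the $d\times v$ matrices that annihilate $\{\mathbf g(\alpha_j):\mathbf g\in\mathcal G\}$.

\subsubsection*{Privacy} Fix a regular $\mathbf Q_{\mathcal T}$. The subspace $\mathcal G$ equals the solution space of \eqref{eq:interp} with probability $(1-O(1/q))q^{-Td(v-d)}$. Given this event, each $\mathbf Q_j$ is uniform on $q^{d^2}$ matrices by P2. Thus every regular tuple has probability at least $(1-O(1/q))q^{-Tdv}$, and F2 follows from Lemma \ref{lem:generic}.

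\subsubsection*{Decoding Phase} The same count shows that, with probability $1-O(1/q)$, a basis $\mathbf G$ of $\mathcal G$ satisfies P1 and P2. Each $\mathbf Q_j$ is then a uniform $d\times d$ matrix times $\mathbf P(\alpha_j)$, and all these square matrices are invertible with probability $1-O(1/q)$. Hence any $n$ answers give $n$ evaluations of $\mathbf P\mathbf f$. Its degree is at most $\mu+K+X-1=n-1$, so the user can interpolate it. For $i\in\mathcal I$, we have $\mathbf e_i\mathbf G(\beta_i)=\mathbf 0$, so $\mathbf e_i$ lies in the row space of $\mathbf P(\beta_i)$. The user therefore obtains $\mathbf e_i\mathbf f(\beta_i)$, which proves F1.

If $L\leq rd$, a whole file is retrievable after padding, and we take $p=1$ in Lemma \ref{lem:frame}. Otherwise we use the $L$ cyclic intervals of length $rd$ in the file and take $p=rd/L$. Consequently,
\begin{equation}\label{eq:nu}
nC_S^{\lin}\geq\min\Big\{\mu+\nu-t,\ \frac{k(\mu+\nu)}{\nu}\Big\}\qquad\text{for all integers }\mu,\nu\geq1\text{ with }\mu+\nu\geq T.
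\end{equation}

\begin{Theorem}\label{thm:ach}
For all parameters, $C_S^{\lin}\geq\frac1n\max\{\lfloor\rho\rfloor,\frac{n-X}{M}\}\geq R^\star-\frac1n$.
\end{Theorem}
\begin{proof}
By \eqref{eq:all}, it suffices to achieve $\lfloor\rho\rfloor/n$ when $\rho\geq1$. If $\mu=0$, then $\rho=k=(n-X)/M$ and we are done. Otherwise put $\nu^*=\rho+t-\mu$ and $\nu=\lfloor\nu^*\rfloor$, so that $\mu+\nu-t=\lfloor\rho\rfloor$. The equation $\Theta(\rho)=0$ gives $\nu^*>0$ and $\rho=k(\mu+\nu^*)/\nu^*$. If $\nu=0$, use \eqref{eq:JJ}. If $\nu\geq1$, then $k(\mu+\nu)/\nu\geq\rho$ and \eqref{eq:nu} applies.
\end{proof}

\section{Adaptive PIR Scheme}\label{sec:adapt}
In this section, $M\geq2KT$, and $n$ ranges over $[X+\max\{K,T\}:N]$. For such $n$, either $r=n-(K+X+T-1)$ is positive, or $c=K+X+T-n$ lies in $[1:\min\{K,T\}]$. Put $\lambda=\max\{1,N-(K+X+T-1)\}$. Let $L$ be a multiple of $KT\cdot\mathrm{lcm}(1,\ldots,\lambda)$, and put $m=v/T$, so that $m\geq2L$. We use the framework with $d=v$, with $d_n=L/r$ in the first case, and with $d_n=cm$ in the second.

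\subsection{Secure Distributed Storage}
In \eqref{eq:storage}, let $\mathbf e_i$ be the unit vector with index $i\bmod v$, and let $\beta_i=N+i$. Each coordinate of $\mathbf f$ carries $K$ file symbols at distinct points, so F0 holds. The $L$ vectors $\mathbf e_i$ belonging to one file are linearly independent because $L\leq v$. From now on, we relabel the pairs of the desired file as $(\mathbf e_i,\beta_i)$, $i\in[0:L)$.

\subsection{General Construction of the Adaptive PIR Scheme}
\subsubsection*{Query Phase} Start with a partition of $[0:L)$ into parts of size $\lambda$. For $r=\lambda,\lambda-1,\ldots,2$ in turn, remove one element from each of the $L/r$ current parts, and group the removed elements into new parts of size $r-1$. Number the parts in order of creation. Let $\mathcal R_i$, $i\in[0:L)$, be the content of part $i$ when it is created. The user draws the following row vectors of polynomials independently and uniformly.
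\begin{itemize}
\item \emph{Layer $0$:} for $i\in[0:L)$, a vector $\mathbf p_{0,i}$ of degree less than $T+|\mathcal R_i|$ with $\mathbf p_{0,i}(\beta_s)=\mathbf e_s$ for all $s\in\mathcal R_i$.
\item \emph{Layer $c\in[1:\min\{K,T\}]$:} for $i\in[0:L)$, a vector $\mathbf p_{c,i}$ of degree at most $T-c$ with $\mathbf p_{c,i}(\beta_i)=\mathbf e_i$.
\end{itemize}
The layers $c\geq1$ have too small a degree to be private, so we hide them inside larger row spaces. Independently for each server $j$, draw row vectors $\mathbf d_{j,c,i}\in\F_q^v$ uniformly subject to three conditions: $\mathbf d_{j,0,i}$ is the $i$-th unit vector; $\mathbf d_{j,c,i}$ is supported on the first $cm$ coordinates for $c\geq1$; and all these vectors are linearly independent. Then draw $\mathbf Q_j\in\F_q^{v\times v}$ uniformly subject to
\begin{equation}\label{eq:plant}
\mathbf d_{j,c,i}\mathbf Q_j=\mathbf p_{c,i}(\alpha_j)\qquad\text{for all }c,i.
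\end{equation}

\subsubsection*{Decoding Phase} Suppose that $n=K+X+T-c$ with $c\geq1$. By \eqref{eq:plant}, the first $cm$ responses of server $j$ give the value of each $\mathbf p_{c,i}\mathbf f$ at $\alpha_j$. This polynomial has degree at most $n-1$, and its value at $\beta_i$ is the $i$-th desired symbol.

Suppose instead that $n=K+X+T-1+r$ with $r\geq1$. We decode the symbols in $\mathcal R_i$ for $i=L/r-1,\ldots,0$ in this order. The polynomial $\mathbf p_{0,i}\mathbf f$ is determined by $n+|\mathcal R_i|-r$ values, and the servers supply $n$ of them. When the parts have size $r$, exactly $|\mathcal R_i|-r$ elements have left part $i$. Each of them belongs to some $\mathcal R_{i'}$ with $i<i'<L/r$, so its symbol is already known and supplies one more value. The sets decoded in this way cover $[0:L)$, which proves F1.

\subsection{Privacy}
Fix a set $\mathcal T$ of $T$ servers. The tuple $(\mathbf p_{c,i}(\alpha_j))_{j\in\mathcal T}$ is uniform on an affine subspace $\mathcal P_{c,i}\subseteq\F_q^{Tv}$ of codimension $cv$, including for $c=0$. Put $\kappa=Lv\sum_c c$. Given the vectors $\mathbf d_{j,c,i}$, the tuple $\mathbf Q_{\mathcal T}$ is uniform on the $q^{Tv^2-\kappa}$ solutions of
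\begin{equation}\label{eq:compat}
(\mathbf d_{j,c,i}\mathbf Q_j)_{j\in\mathcal T}\in\mathcal P_{c,i}\qquad\text{for all }c,i.
\end{equation}
There are at most $q^{\kappa}$ admissible choices of these vectors for $j\in\mathcal T$, since $Tm=v$. Hence each $\mathbf Q_{\mathcal T}$ for which \eqref{eq:compat} has an admissible solution occurs with probability at least $q^{-Tv^2}$. To prove F2, it remains to show that a fraction $1-O(1/q)$ of all $\mathbf Q_{\mathcal T}$ has such a solution.

For fixed $\mathbf Q_{\mathcal T}$, $c\geq1$, and $i$, condition \eqref{eq:compat} is a square system with $cv$ unknowns. We exhibit one $\mathbf Q_{\mathcal T}$ over $\mathbb Q$ for which all these systems are nonsingular and the solutions are admissible. By Cramer's rule, both properties then hold outside the zero set of a fixed nonzero integer polynomial, and the Schwartz--Zippel lemma completes the proof.

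Label the servers in $\mathcal T$ by $\mathbb Z_T$. Since the $\mathbf e_i$ are independent, there is a basis $\{\mathbf b_{a,s}:a\in[0:m),s\in\mathbb Z_T\}$ of $\mathbb Q^v$ with $\mathbf e_i=\sum_s\mathbf b_{i,s}$ for $i\in[0:L)$. For $c\in[1:T]$, let the $c$-th group of $m$ rows of $\mathbf Q_j$ consist of the vectors $\mathbf b_{a,j+c-1}$ in decreasing order of $a$.

Each basis vector is missing from the first $cm$ rows at exactly $T-c$ servers. So, in any solution of \eqref{eq:compat}, each coordinate of the underlying polynomial $\mathbf p_{c,i}$ has $T-c$ prescribed zeros and a prescribed value at $\beta_i$. This determines it uniquely. The coordinate along $\mathbf b_{a,s}$ is zero for $a\neq i$. For $a=i$, it is nonzero at the other $c$ servers. Therefore $\mathbf d_{j,c,i}$ is unique, is supported on the rows with $a=i$, and has its last nonzero entry in group $c$. The first $L$ rows have $a\geq m-L\geq L$, so all $\mathbf d_{j,c,i}$ with $c\geq0$ are independent, as required.

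Lemma \ref{lem:frame} with $p=1$ now gives the following theorem.

\begin{Theorem}\label{thm:adaptive}
Let $M\geq2KT$ and $\epsilon>0$. There is a linear scheme that is adaptive on $0\leq S\leq N-X-\max\{K,T\}$ and whose rate is at least $1-\epsilon$ times
\[
\begin{cases}1-\dfrac{K+X+T-1}{n},&n\geq K+X+T,\\[2mm] \dfrac{KT}{nM(K+X+T-n)},&n<K+X+T.\end{cases}
\]
\end{Theorem}

\section{Converse Bounds}\label{sec:conv}
Fix a set $\mathcal N$ of $n$ responding servers, and let $d=\frac1n\sum_{j\in\mathcal N}H(A_j|Q_j)$. The rate is at most $L/(nd)$.

\subsection{Exact Capacity for $n<K+X+T$}\label{sec:cut}
\begin{Theorem}\label{thm:exact}
If $n\leq X+T$, then $C_S=\frac{n-X}{nM}$ for every $M$. If $X+T\leq n<K+X+T$ and $M\geq\frac{KT}{K+X+T-n}$, then
\[
C_S=\frac{KT}{nM(K+X+T-n)}.
\]
In both cases, $C_S^{\lin}=C_S$.
\end{Theorem}
Without the storage constraint, the first case is due to \cite{jsj}.
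\begin{proof}
Put $T_0=\min\{T,n-X\}$ and $c=K+X+T_0-n\in[1:K]$. Split $\mathcal N$ into a set $\mathcal T$ of $T_0$ servers and a set $\mathcal J$ of $X+K-c$ servers. The answers from $\mathcal J$ are functions of their shares and queries. Given $Q_{\mathcal T}$, the other queries are independent of $(W,Y_{\mathcal N},A_{\mathcal T})$. Correctness thus implies $H(W_\theta|Y_{\mathcal J},A_{\mathcal T},Q_{\mathcal T})=0$ when $W_\theta$ is requested.

By privacy, the distribution of $(W,Y_{\mathcal J},A_{\mathcal T},Q_{\mathcal T})$ does not depend on the request. So this equation holds for all files at once, and
\[
\sum_{j\in\mathcal T}H(A_j|Q_j)\geq H(W|Y_{\mathcal J})\geq Kv-(K-c)v=cv,
\]
where the second step uses secrecy and the storage overhead. Averaging over $\mathcal T$ gives $d\geq cv/T_0$. Hence $C_S\leq\frac{KT_0}{nMc}$, which is the claimed value in both cases.

If $n\leq X+T$ or $\mu=0$, this value is achieved by \eqref{eq:all}. Otherwise take $\nu=c$ in \eqref{eq:nu}. Then $\mu+\nu=T$, and the right side of \eqref{eq:nu} is $\min\{1,\frac{KT}{Mc}\}=\frac{KT}{Mc}$.
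\end{proof}

\subsection{An Integral Inequality for Linear Schemes}
From now on, the scheme is linear and $n\geq X+T$. We identify each file, share, and answer with the space of linear forms in the files and the key that it spans. Thus $W=\bigoplus_\theta W_\theta$, $\dim Y_j=v$, and $A_j\subseteq Y_j$ is a random subspace determined by $Q_j$. Correctness says that $W_\theta\subseteq\sum_{j\in\mathcal N}A_j$, and $d$ is the average of $\E\dim A_j$.

The next lemma sorts the directions of a share by how densely they are queried. Its proof is in Appendix \ref{app:filt}.

\begin{Lemma}\label{lem:filt}
Let $A_j\subseteq Y_j$ be random subspaces with any joint distribution. For $y\in[0,1]$, define
\[
\Phi_j(y)=\max_{U\subseteq Y_j}\big\{\E\dim(A_j\cap U)-y\dim U\big\}.
\]
There is a largest maximizer $U_j(y)$, and it shrinks as $y$ grows. With $u_j(y)=\dim U_j(y)$, we have $\Phi_j(y)=\int_y^1u_j$. Moreover, for any fixed subspace $Z$,
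\begin{align}
\E\dim(A_j|Z)&\leq\int_0^{y_0}\big(u_j(y)-u_j(y_0)\big)\,dy\qquad\text{if }Z\supseteq U_j(y_0),\label{eq:upper}\\
\E\dim\Big(\sum_jA_j\Big|Z\Big)&\geq\int_0^1\dim\Big(\sum_jU_j(y)\Big|Z\Big)\,dy.\label{eq:lower}
\end{align}
\end{Lemma}

Fix a set $\mathcal B\subset\mathcal N$ of $t=T-1$ servers, and condition on a value of $Q_{\mathcal B}$. Apply Lemma \ref{lem:filt} to the other $n-t$ answers. By privacy, the conditional distribution of each single answer does not depend on $\theta$. Hence \emph{the same filtrations $U_j(y)$ serve all $M$ files}.

For a list of subspaces, define its redundancy by
\[
\red(V_0,\ldots,V_s)=\sum_i\dim V_i-\dim\Big(\sum_iV_i\Big|W\Big).
\]
This is the dimension of the space of tuples in $\bigoplus_iV_i$ whose sum lies in $W$. It cannot decrease when a subspace is enlarged, and appending $V$ increases it by $\dim(V\cap(W+\sum_iV_i))\leq\dim V$. Let $\Xi(y)$ be the redundancy of the list that consists of $A_j$ for $j\in\mathcal B$ and $U_j(y)$ for $j\in\mathcal N\setminus\mathcal B$.

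\begin{Lemma}\label{lem:key}
For every $\mathcal B$ and every value of $Q_{\mathcal B}$,
\[
L\leq\int_0^1\frac{\Xi(y)}{(1+(M-1)y)^2}\,dy.
\]
\end{Lemma}
\begin{proof}
Let $V(y)$ be the sum of the subspaces in this list, and let $\sigma(y)$ be the sum of their dimensions. Define
\[
I(y)=\frac1M\sum_\theta\dim(V(y)\cap W_\theta),\qquad F(y)=\sigma(y)-\frac1M\sum_\theta\dim(V(y)|W_\theta).
\]
Then $F=\sigma-\dim V+I$ and $\Xi=\sigma-\dim V+\dim(V\cap W)$. The files are independent, so $\dim(V\cap W)\geq MI$. Hence
\begin{equation}\label{eq:FI}
F\geq I,\qquad \Xi\geq F+(M-1)I.
\end{equation}

Fix $y_0\in[0,1]$, and put $Z=V(y_0)$ and $A=\sum_{j\in\mathcal N\setminus\mathcal B}A_j$. When $W_\theta$ is requested, we have $W_\theta\subseteq Z+A$, and so
\[
L-\dim(Z\cap W_\theta)=\dim(A|Z)-\dim(A|Z+W_\theta).
\]
By \eqref{eq:upper}, the first term on the right has expectation at most $\int_0^{y_0}(\sigma(y)-\sigma(y_0))\,dy$. By \eqref{eq:lower}, the second has expectation at least $\int_0^{y_0}\big(\dim(V(y)|W_\theta)-\dim(V(y_0)|W_\theta)\big)\,dy$. Averaging over $\theta$ gives
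\[
L-I(y_0)\leq\int_0^{y_0}\big(F(y)-F(y_0)\big)\,dy.
\]
With $\ell(y)=L-\int_0^yF$, this says that $I(y)\geq\ell(y)+yF(y)$. By \eqref{eq:FI}, it follows that $\ell(1)\leq0$ and that, at all but finitely many $y$,
\[
\frac{\Xi(y)}{(1+(M-1)y)^2}\geq\frac{(1+(M-1)y)F(y)+(M-1)\ell(y)}{(1+(M-1)y)^2}=-\frac{d}{dy}\,\frac{\ell(y)}{1+(M-1)y}.
\]
The integral of the right side is $L-\ell(1)/M\geq L$.
\end{proof}

\subsection{Bounding the Redundancy}
Let $\bar u$, $\bar\Phi$, and $\bar\Xi$ denote the averages of $u_j$, $\Phi_j$, and $\Xi$ over a uniform $\mathcal B$, over $Q_{\mathcal B}$, and over a uniform $j\in\mathcal N\setminus\mathcal B$. Then $\bar\Phi(y)=\int_y^1\bar u$ and $\bar\Phi(0)=d$.

The difficulty in bounding $\bar\Xi$ is that the filtrations depend on $Q_{\mathcal B}$. The answers $A_{\mathcal B}$ could therefore be far more dependent on the spaces $U_j(y)$ than a fresh answer is. We exclude this by revealing the queries one at a time.

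\begin{Lemma}\label{lem:bin}
For all $y,z\in[0,1]$ and $\gamma\in[0:X]$,
\[
\bar\Xi(y)\leq(n-X-t+\gamma)\,\bar u(y)+t\,\bar\Phi(z)+v\,\E\big(\Bin(t,z)-\gamma\big)^+,
\]
where $\Bin(t,z)$ is a binomial random variable.
\end{Lemma}
\begin{proof}
For $s\leq t$ and $s+h\leq n$, let $\psi_s(h)$ be the expected redundancy of $s$ answers and $h$ whole shares, taken from $s+h$ distinct uniformly random servers of $\mathcal N$. In the list that defines $\Xi(y)$, enlarge $X-\gamma$ randomly chosen spaces $U_j(y)$ to $Y_j$ and delete the other spaces $U_j(y)$. This gives
\begin{equation}\label{eq:split}
\bar\Xi(y)\leq\psi_t(X-\gamma)+(n-t-X+\gamma)\,\bar u(y).
\end{equation}

Modulo any $X$ shares, any $K$ other shares span at least $\dim W=Kv$ dimensions. So each share meets the span of any $X$ others trivially. Together with secrecy, this shows that any $X$ shares have redundancy zero. Hence $\psi_0(h)\leq v(h-X)^+$.

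Now let $s<t$ and $s+h<n$. Take the random list that defines $\psi_s(h)$, and choose one more random server $j$. Let $U$ be the intersection of $Y_j$ with the span of $W$ and the list. Appending $A_j$ or $Y_j$ to the list gives
\[
\psi_{s+1}(h)-\psi_s(h)=\E\dim(A_j\cap U),\qquad \psi_s(h+1)-\psi_s(h)=\E\dim U.
\]
Extend the $s$ answering servers at random to a $t$-set $\mathcal B$ that avoids $j$. The pair $(\mathcal B,j)$ is uniform, and once the servers are chosen, $U$ is determined by $Q_{\mathcal B}$. By the definition of $\Phi_j$, we get $\E\dim(A_j\cap U)\leq\bar\Phi(z)+z\,\E\dim U$. Therefore
\[
\psi_{s+1}(h)\leq(1-z)\psi_s(h)+z\,\psi_s(h+1)+\bar\Phi(z).
\]
Iterating $t$ times yields $\psi_t(h)\leq t\,\bar\Phi(z)+v\,\E(h+\Bin(t,z)-X)^+$. Substituting this into \eqref{eq:split} with $h=X-\gamma$ proves the lemma.
\end{proof}

\subsection{Linear Capacity for Every Number of Files}
\begin{Theorem}\label{thm:linear}
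Let $R^\star$ be as in \eqref{eq:rho}. For all parameters,
\begin{equation}\label{eq:main1}
R^\star-\frac1n\leq C_S^{\lin}\leq R^\star+\frac{T-1}{nM}.
\end{equation}
If $X\geq T-1$, then in addition, for every $K$ and $M$,
\begin{equation}\label{eq:main2}
C_S^{\lin}\leq R^\star+\frac{\sqrt{(T-1)\ln n}+3}{n}.
\end{equation}
\end{Theorem}
\begin{proof}
The lower bound is Theorem \ref{thm:ach}. For $n<X+T$, the upper bounds follow from Theorem \ref{thm:exact}, so assume $n\geq X+T$. Put $r=L/d$. The rate is at most $r/n$, and $r\leq n$ by correctness.

The function $\bar u$ is nonincreasing with values in $[0,v]$. So there is a random variable $\zeta\in[0,1]$ with $\bar u(y)=v\Pr(\zeta\geq y)$ for almost all $y$. Its mean is $\bar y=d/v=k/r$. We will use the identities
\begin{equation}\label{eq:ids}
\int_0^\zeta\frac{dy}{(1+(M-1)y)^2}=\frac{\zeta}{1+(M-1)\zeta},\qquad r\big(1+(M-1)\bar y\big)=r+K-k,
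\end{equation}
and $n-X=K+\mu$.

\emph{Proof of \eqref{eq:main1}.} Take $z=0$ and $\gamma=0$ in Lemma \ref{lem:bin}. Lemma \ref{lem:key} and Jensen's inequality give
\[
L\leq\frac{td}{M}+(K+\mu-t)\,\frac{d}{1+(M-1)\bar y}.
\]
Multiplying by $(1+(M-1)\bar y)/d$, we obtain $r+K-k\leq K+\mu-t+t\bar y+t/M$. By \eqref{eq:theta}, this says that $\Theta(r)\leq t/M$. Hence $r\leq\rho+t/M$.

\emph{Proof of \eqref{eq:main2}.} We may assume $t\geq1$. Put $\Delta=\sqrt{t\ln n}$. For each $y$, take $z=y$ and $\gamma=\min\{t,\lceil ty+\Delta\rceil\}$ in Lemma \ref{lem:bin}. This is allowed because $t\leq X$. Hoeffding's inequality \cite{hoeffding} states that $\Pr(\Bin(t,y)\geq ty+\Delta)\leq e^{-2\Delta^2/t}=n^{-2}$. Hence $\E(\Bin(t,y)-\gamma)^+\leq1/n$. With $a=K+\mu-t+\Delta+1$, we get, for almost all $y$,
\[
\bar\Xi(y)\leq(a+ty)\,\bar u(y)+t\,\bar\Phi(y)+\frac vn=v\,\E\big[(a+t\zeta)\mathbf 1\{\zeta\geq y\}\big]+\frac vn.
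\]
By Lemma \ref{lem:key}, \eqref{eq:ids}, and $v/M=L/K$,
\begin{equation}\label{eq:g}
\Big(1-\frac1{nK}\Big)L\leq v\,\E g(\zeta),\qquad g(\zeta)=\frac{\zeta(a+t\zeta)}{1+(M-1)\zeta}.
\end{equation}
The second derivative $g''(\zeta)=2(t-(M-1)a)/(1+(M-1)\zeta)^3$ has constant sign, which leaves two cases.
\begin{itemize}
\item If $g$ is concave, then $\E g(\zeta)\leq g(\bar y)$, and \eqref{eq:g} gives $(1-\frac1{nK})(r+K-k)\leq a+t\bar y$. Since $r+K\leq2n$, it follows that $\Theta(r)\leq\Delta+3$. Hence $r\leq\rho+\Delta+3$.
\item If $g$ is convex, then $\E g(\zeta)\leq\bar y\,g(1)$, and \eqref{eq:g} gives $(1-\frac1{nK})r\leq(n-X+\Delta+1)/M$. Hence $r\leq(n-X)/M+\Delta+2$.
\end{itemize}
In both cases, $r\leq nR^\star+\Delta+3$.
\end{proof}

\begin{Remark}
Fix $M$, and let $n\to\infty$ with $X\geq T-1$ and $(K,X,T)/n\to(\kappa,\chi,\tau)$. Put $b=1-\kappa-\chi-\tau+\kappa/M$. Then Theorem \ref{thm:linear} gives
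\[
C_S^{\lin}\longrightarrow\max\Bigg\{\frac{b+\sqrt{b^2+4\kappa\tau/M}}{2},\ \frac{1-\chi}{M}\Bigg\}.
\]
For $\kappa,\tau>0$, this limit is of order $1$, $M^{-1/2}$, or $M^{-1}$ as $M$ grows, according as $\kappa+\chi+\tau$ is less than, equal to, or greater than one.
\end{Remark}

\begin{Remark}
A security assumption is needed in \eqref{eq:main2}. For $X=0$, $K=1$, $M=2$, and $T=n/2$, linear schemes achieve the capacity $\frac23$ \cite{sjT}, whereas $R^\star\to\frac12$. With $X=T=n/3$ and the same $K$ and $M$, the linear capacity tends to $\frac13$, which is just the rate \eqref{eq:JJ}. In this example, security removes the entire advantage of having few files.
\end{Remark}

\section{Concluding Remarks}\label{sec:end}
We studied $T$-colluding PIR from $X$-secure $K$-coded storage with finitely many files. We determined the linear capacity of large systems for every $M$ when $X\geq T-1$, and to within $1/n$ for all parameters when $M\geq T-1$. For $n<K+X+T$ and sufficiently many files, we found the exact capacity and showed that it can be approached adaptively wherever it exceeds the rate of downloading the dataset.

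Several limitations remain. Theorem \ref{thm:linear} concerns linear schemes, because Lemma \ref{lem:filt} intersects subspaces. Its bounds can be a constant apart when $X<T-1$ and $M$ is bounded. Our upper bounds apply to separately encoded files, but our schemes use joint encoding. Finally, Lemma \ref{lem:frame} requires very large files and fields, and it would be useful to reach the same rates with sizes comparable to those in \cite{zt}.

\appendices
\section{Proof of Lemma \ref{lem:unif}}\label{app:unif}
In this proof, $\E$ refers to the uniform distribution on $\Omega^N$, and implied constants depend only on $N$ and $T$. The distributions that are uniform on every $T$ coordinates form a rational polytope, so the maximum of $\pi'(\Gamma)$ is attained at a rational point. By linear programming duality, this maximum is the minimum of $\E\phi$ over all $\phi\geq\mathbf 1_\Gamma$ that are sums of functions of at most $T$ coordinates. Fix such a $\phi$ with $\E\phi\leq1$. We must show that $\E\phi\geq1-\epsilon$.

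For $|\mathcal S|\leq T$, let $g_{\mathcal S}$ be the conditional expectation of $\phi$ given the coordinates in $\mathcal S$. Then $g_{\mathcal S}\geq0$ and $\E g_{\mathcal S}\leq1$. Inclusion--exclusion gives
\[
\phi=\sum_{|\mathcal S'|\leq T}\ \sum_{\mathcal S\subseteq\mathcal S'}(-1)^{|\mathcal S'\setminus\mathcal S|}g_{\mathcal S}=\sum_{|\mathcal S|\leq T}c_{\mathcal S}\,g_{\mathcal S},\qquad c_{\mathcal S}=O(1).
\]
Let $B_i=2^{2^i}$ and $h_i(z)=\min\{z,B_i\}\mathbf 1\{z>B_{i-1}\}$. For $z\geq0$, we have $\sum_{i\geq1}h_i(z)\leq3z$. So, for any positive integer $J$, some $i\in[J+1:2J]$ satisfies $\sum_{\mathcal S}\E h_i(g_{\mathcal S})=O(1/J)$.

Put $\delta=1/(JB_{2J})$ and $\tilde\phi=\sum_{\mathcal S}c_{\mathcal S}\min\{g_{\mathcal S},B_i\}$. Let $\mathcal H$ be the event that some $g_{\mathcal S}$ exceeds $B_i$. Outside $\mathcal H$, we have $\tilde\phi=\phi$. A function of $T$ coordinates with values in $[0,B_i]$ has the same mean under $\pi$ as under the uniform distribution, up to $B_i\delta\leq1/J$. Hence, under both distributions, $\mathcal H$ has probability $O(1/B_i)$ and $\sum_{\mathcal S}h_i(g_{\mathcal S})$ has mean $O(1/J)$. Since $\min\{z,B_i\}\leq\sqrt{B_i}+h_i(z)$, the function $|\tilde\phi|\mathbf 1_{\mathcal H}$ has mean $O(1/J)$ under both. Therefore
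\[
\E\phi\geq\E\tilde\phi-O(1/J)\geq\E_\pi\tilde\phi-O(1/J)\geq\pi(\Gamma\setminus\mathcal H)-O(1/J)\geq1-O(1/J).
\]
Taking $J$ large completes the proof.

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}
Fix $\mathcal I$ and $\mathcal T$, and regard the $\beta_i$ and the entries of the $\mathbf e_i$ and $\mathbf Q_{\mathcal T}$ as variables. We first give one rational point at which P0--P2 hold. By taking a direct sum of $M$ copies, it suffices to treat $v=\mu+\nu$ and $d=\nu$.

Identify column vectors with polynomials in $z$ of degree less than $v$. Identify row vectors with the same space through the pairing
\[
\langle g,h\rangle=\sum_{a=0}^{v-1}(-1)^ag^{(a)}(z)\,h^{(v-1-a)}(z).
\]
The derivative of the right side telescopes to zero, so it does not depend on $z$. Setting $z=0$ shows that the pairing is nondegenerate. Let $\mathbf G(x)$ have the columns $z^a(z-x)^\nu$, $a\in[0:\mu)$, and let $\mathbf P(x)$ have the rows $z^a(z-x)^\mu$, $a\in[0:\nu)$. Both matrices have full rank at every $x$. Evaluating the pairing at $z=x$ shows that $\mathbf P\mathbf G=\mathbf 0$.

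Take $\mathbf Q_j=\mathbf P(\alpha_j)$ for $j\in\mathcal T$. Choose $r$ further distinct points $\beta$, and let the $rd$ pairs indexed by $\mathcal I$ be the rows of the matrices $\mathbf P(\beta)$ together with their points. If $\mathbf g$ solves \eqref{eq:interp}, then $\mathbf P\mathbf g$ has degree at most $\mu+\nu$ and vanishes at $r+T=\mu+\nu+1$ points, so it is zero. Thus $(z-x)^\nu$ divides $\mathbf g$, viewed as a polynomial in $x$ and $z$. Its degree in $x$ is at most $\nu$, so it is a constant combination of the columns of $\mathbf G$. The solution space therefore has dimension $\mu=v-d$, which proves P0. In the same way, a solution of $\mathbf p\mathbf G=\mathbf 0$ is divisible by $(z-x)^\mu$ and is a constant combination of the rows of $\mathbf P$. This proves P1, and P2 is clear.

Choose minors that witness P0--P2 at this point, and express the bases $\mathbf G$ and $\mathbf P$ by Cramer's rule. This yields a nonzero integer polynomial $\Lambda_{\mathcal I,\mathcal T}$ in the variables whose nonvanishing modulo a large prime implies regularity. Each determinant in F0 is also a nonzero polynomial, as one sees by using every unit vector $K$ times with $\beta_i=N+i$.

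There are finitely many of these polynomials. Choose integer pairs $(\mathbf e_i,\beta_i)$ for which the determinants are nonzero and every $\Lambda_{\mathcal I,\mathcal T}$ remains a nonzero polynomial in $\mathbf Q_{\mathcal T}$. These properties persist modulo all large primes, and the Schwartz--Zippel lemma finishes the proof.

\section{Proof of Lemma \ref{lem:filt}}\label{app:filt}
Fix $j$, and write $h_y(U)=\E\dim(A_j\cap U)-y\dim U$. Since $A_j\cap(U+U')\supseteq(A_j\cap U)+(A_j\cap U')$, we have $h_y(U+U')+h_y(U\cap U')\geq h_y(U)+h_y(U')$. If $y\leq y'$, and $U$ and $U'$ maximize $h_y$ and $h_{y'}$ respectively, then
\[
h_y(U+U')-h_y(U)\geq h_y(U')-h_y(U\cap U')\geq h_{y'}(U')-h_{y'}(U\cap U')\geq0.
\]
So $U+U'$ maximizes $h_y$. This proves that a largest maximizer exists and that it shrinks as $y$ grows. The function $\Phi_j$ is piecewise linear with slope $-u_j$, and $\Phi_j(1)=0$. Hence $\Phi_j(y)=\int_y^1u_j$.

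If $Z\supseteq U_j(y_0)$, then
\[
\E\dim(A_j|Z)\leq\E\dim A_j-\E\dim(A_j\cap U_j(y_0))=\Phi_j(0)-\Phi_j(y_0)-y_0u_j(y_0),
\]
which is \eqref{eq:upper}.

For any fixed subspace $Z'$, the inequality $h_y(U_j(y))\geq h_y(U_j(y)\cap Z')$ says that
\begin{equation}\label{eq:dense}
\E\dim\big(A_j\cap U_j(y)\,\big|\,Z'\big)\geq y\dim\big(U_j(y)\,\big|\,Z'\big).
\end{equation}
By continuity of $h_y$ in $y$ and monotonicity, each $U_j(y)$ is a left-continuous step function. List the pairs $(j_i,y_i)$, $i=0,1,\ldots$, for which $y_i$ is a jump point of $U_{j_i}$ or $y_i=1$, in nonincreasing order of $y_i$. Put $Z_0=Z$ and $Z_{i+1}=Z_i+U_{j_i}(y_i)$. The space $A_{j_i}\cap U_{j_i}(y_i)$ lies in both $\sum_jA_j$ and $Z_{i+1}$. Counting dimensions along this chain and applying \eqref{eq:dense}, we obtain
\[
\E\dim\Big(\sum_jA_j\Big|Z\Big)\geq\sum_i\E\dim\big(A_{j_i}\cap U_{j_i}(y_i)\,\big|\,Z_i\big)\geq\sum_iy_i\dim(Z_{i+1}|Z_i).
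\]
Finally, $\sum_{i:y_i\geq y}\dim(Z_{i+1}|Z_i)=\dim(\sum_jU_j(y)|Z)$. Integrating this identity over $y$ gives \eqref{eq:lower}.

\begin{thebibliography}{99}
\bibitem{chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol. 45, no. 6, 1998.
\bibitem{sj17} H. Sun and S. A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 7, 2017.
\bibitem{sjT} H. Sun and S. A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 4, 2018.
\bibitem{bu} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from coded databases,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 3, 2018.
\bibitem{fghk} R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol. 1, 2017; arXiv:1611.02062.
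\bibitem{sjMDS} H. Sun and S. A. Jafar, ``Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, 2018.
\bibitem{stxz} R. Sun, R. Tao, J. Xu, and Y. Zhang, ``A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond,'' arXiv:2603.10769, 2026.
\bibitem{holzbaur} L. Holzbaur, R. Freij-Hollanti, J. Li, and C. Hollanti, ``Toward the capacity of private information retrieval from coded and colluding servers,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 1, 2022.
\bibitem{sz} R. Sun and Y. Zhang, ``The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers,'' arXiv:2610.37412, 2026.
\bibitem{jsj} Z. Jia, H. Sun, and S. A. Jafar, ``Cross subspace alignment and the asymptotic capacity of $X$-secure $T$-private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 9, 2019.
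\bibitem{jj} Z. Jia and S. A. Jafar, ``$X$-secure $T$-private information retrieval from MDS coded storage with Byzantine and unresponsive servers,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 12, 2020.
\bibitem{zt} J. Zhu and X. Tang, ``A general coding framework for adaptive private information retrieval,'' arXiv preprint, June 2025.
\bibitem{st} H. Sun and C. Tian, ``Breaking the MDS-PIR capacity barrier via joint storage coding,'' \emph{Information}, vol. 10, no. 9, 2019.
\bibitem{xu} J. Xu, L. Shi, P. Lan, and W. Fang, ``Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions,'' arXiv:2606.22802, 2026.
\bibitem{antoulas} A. C. Antoulas, J. A. Ball, J. Kang, and J. C. Willems, ``On the solution of the minimal rational interpolation problem,'' \emph{Linear Algebra Appl.}, vol. 137/138, 1990.
\bibitem{bp} A. S. Buch and R. Pandharipande, ``Tevelev degrees in Gromov--Witten theory,'' arXiv:2112.14824.
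\bibitem{bitar} R. Bitar and S. El Rouayheb, ``Staircase codes for secret sharing with optimal communication and read overheads,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, 2018.
\bibitem{hn} G. Harder and M. S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol. 212, 1975.
\bibitem{huang} W. Huang, M. Langberg, J. Kliewer, and J. Bruck, ``Communication efficient secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016.
\bibitem{agm} N. Alon, O. Goldreich, and Y. Mansour, ``Almost $k$-wise independence versus $k$-wise independence,'' \emph{Inf. Process. Lett.}, vol. 88, no. 3, 2003.
\bibitem{oz} R. O'Donnell and Y. Zhao, ``On closeness to $k$-wise uniformity,'' arXiv:1806.03569, 2018.
\bibitem{hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, 1963.
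\end{thebibliography}
\end{document}
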